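\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\inc}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\Span}{Span}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\iu}{\boldsymbol{i}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\type}[3]{\left(\begin{smallmatrix} #3\\ #1\ #2\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
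\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Convergence of products of twisted intertwining operators for arbitrary automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Y_1,\dots,\Y_N$ be twisted intertwining operators among discretely graded twisted modules for a vertex operator algebra $V$. In two situations, we prove that $\langle w_0,\Y_1(w_1,z_1)\cdots\Y_N(w_N,z_N)w_{N+1}\rangle$ converges absolutely for $|z_1|>\dots>|z_N|>0$ and continues analytically along every path of distinct non-zero points. In the first, the $\Y_j$ are of $\type{1}{g}{g}$-type for any automorphism $g$, and the external modules are $C_1$-cofinite. This removes the finite order hypothesis from a theorem of Tan. In the second, the external modules are lisse, as finitely generated modules are when $V$ is $C_2$-cofinite and of CFT type. Here every module may be twisted, and the automorphisms need not commute, have finite order, or be semisimple. For $N=2$, we expand every branch in a convergent generalized power series at each collision of two points, and show that the singularity is regular when the monodromy around the colliding points has finite order.
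\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Orbifold conformal field theory builds a new theory from a given one and a group of its symmetries. Its first example is the Moonshine Module \cite{FLM}, and its general study in physics began with \cite{DHVW}. For a vertex operator algebra $V$, the sectors of the theory are the twisted $V$-modules and the chiral fields are the twisted intertwining operators among them. Both notions have been defined for arbitrary automorphisms \cite{H10,H18,DH}. Automorphisms of infinite order are common, since affine and lattice vertex operator algebras have automorphism groups of positive dimension.

A product of twisted intertwining operators is at first only a formal series
\begin{equation}\label{eq:product}
\langle w_0,\Y_1(w_1,z_1)\cdots\Y_N(w_N,z_N)w_{N+1}\rangle .
\end{equation}
The \emph{convergence property} asserts that it converges absolutely for $|z_1|>\dots>|z_N|>0$ and continues to a multivalued analytic function on
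\[
M^N=\{z\in\C^N: z_i\neq0,\ z_i\neq z_j\text{ for }i\neq j\}.
\]
It is the first step towards operator product expansions and crossed tensor categories \cite{H21}.

For untwisted $C_1$-cofinite modules, Huang proved the convergence property using differential equations with regular singular points \cite{H05}. Tan \cite{T1} extended this method to $\type{1}{g}{g}$-type operators, for which $w_1,\dots,w_N$ lie in untwisted modules and the $\Y_j(w_j,z_j)$ map between $g$-twisted modules. He proved convergence when $g$ has finite order. In \cite{T3}, he derived differential equations for abelian groups of automorphisms under Noetherian hypotheses, and proved convergence for finite abelian groups. For finite nonabelian groups, Xu \cite{Xu} treats strongly rational $V$ directly, Riesen \cite{Ri} treats simple $C_2$-cofinite $V$ of CFT type through the fixed-point subalgebra, and Du \cite{Du} obtains relations among products from finite branched covers. All of these convergence results require the group to be finite. Both \cite{T1} and \cite{T3} leave convergence open for automorphisms of infinite order, even for $\type{1}{g}{g}$-type operators.

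Our main result, Theorem~\ref{thm:main}, proves the convergence property with no hypothesis on the automorphisms. It applies to discretely graded modules in either of two cases, where the \emph{external} modules are those containing $w_0,\dots,w_{N+1}$.
\begin{itemize}
\item[(A)] The operators are of $\type{1}{g}{g}$-type, and the external modules are $C_1$-cofinite.
\item[(B)] The operators are of any type, and the external modules are lisse (Definition~\ref{def:cofinite}).
\end{itemize}
Case (A) contains the convergence theorem of \cite{T1}. It removes the finite order hypothesis and the cofiniteness of the intermediate modules, and it needs no Noetherian hypothesis. Case (B) covers finitely generated twisted modules for every $C_2$-cofinite $V$ of CFT type and every group of automorphisms, including infinite nonabelian groups. Theorem~\ref{thm:sing} describes the singularities when $N=2$.

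Two obstacles have to be overcome. First, when the group is infinite and nonabelian, the functions against which a vertex operator can be integrated are neither algebraic nor explicit. We construct them as sections of a local system, by sewing sections on three-punctured spheres. Runge's theorem makes the sewing operator a contraction on any given compact part of the region $|z_1|>\dots>|z_N|>0$. The price is a pole of high order at each $z_j$, which the lisse condition absorbs. Second, the coefficients of the resulting differential equations contain logarithms and complex powers, so the theory of regular singular points does not apply. We show that the degree in the logarithms of any formal solution grows at most linearly, and deduce convergence from a direct estimate.

Several ingredients come from earlier work. The reduction to a finite system by induction on weight is Huang's \cite{H05}, in the twisted form of \cite{T1}. Proving convergence from residue identities on a sewn surface follows \cite{TUY,Gui}. Gluing three-point Riemann--Hilbert problems through their Fourier modes on annuli is an idea of Gavrylenko and Lisovyy \cite{GL}, and the extension of local systems across punctures is Deligne's \cite{De}. Majorant estimates for power-logarithmic solutions of ordinary differential equations appear in \cite{GG}. We do not prove associativity. We also do not recover all of \cite{T3}, whose cofiniteness hypotheses for finite abelian groups differ from ours.

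Section~\ref{sec:notation} fixes notation. Section~\ref{sec:residue} gives the residue identity that replaces the Jacobi identity, and Section~\ref{sec:cofinite} discusses the cofiniteness conditions. We derive the differential equations in Section~\ref{sec:DE}, prove the convergence property in Section~\ref{sec:convergence}, and study the singularities in Section~\ref{sec:sing}.

\section{Notation and conventions}\label{sec:notation}

Throughout, $V=\coprod_{n\in\Z}V_{(n)}$ is a vertex operator algebra over $\C$. The spaces $V_{(n)}$ are finite dimensional and vanish for $n\ll0$, and we fix a norm on each. For an automorphism $g$, write $g=e^{2\pi\iu\cL_g}$, where the eigenvalues $\alpha$ of $\cL_g$ satisfy $0\le\Re\alpha<1$. The corresponding generalized eigenspaces in $V_{(n)}$ are denoted by $V^{[\alpha]}_{(n)}$.

Twisted modules are the lower-bounded generalized twisted modules of \cite[Definition 2.1]{DH}. No action of $g$ on a $g$-twisted module is required, and $L(0)$ need not be semisimple. For a homogeneous vector $w$ in a module, or in a tensor product of modules, put $\sigma(w)=\Re\wt w$. For such a space $X$, let $X_{\le r}$ be the span of the homogeneous vectors with $\sigma\le r$. We call $X$ \emph{discretely graded} if every $X_{\le r}$ is finite dimensional.

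On a $g$-twisted module $W$, the series $Y(x^{\cL_g}u,x)$ has integral powers and no logarithms \cite[Section 2]{T1}. For $u\in V_{(n)}$, define modes $u(k)$ by
\begin{equation}\label{eq:modes}
Y(x^{\cL_g}u,x)=\sum_{k\in\Z}u(k)x^{-k-n}.
\end{equation}
If $u\in V^{[\alpha]}_{(n)}$, then $u(k)$ has weight $-\alpha-k$; it is the mode $u_{\alpha+k+n-1,0}$ of \cite{T1}. The $L(0)$-commutator formula becomes $[L(0),u(k)]=-((\cL_g+k)u)(k)$, so
\begin{equation}\label{eq:scale}
u(k)\,x^{L(0)}=x^{L(0)}\,(x^{\cL_g+k}u)(k).
\end{equation}
The contragredient $W'$ is $g^{-1}$-twisted, and its vertex operator is the adjoint of $Y(e^{xL(1)}(-x^{-2})^{L(0)}u,x^{-1})$. Comparing the terms free of $\log x$, we find that for $u\in V^{[\alpha]}_{(n)}$ the mode $u(k)$ of $W'$ equals
\begin{equation}\label{eq:dual}
(-1)^n\sum_{i\ge0}\frac1{i!}\,(L(1)^iu)(-k-\epsilon)^*,\qquad
\epsilon=\begin{cases}0&\text{if }\Re\alpha=0,\\1&\text{if }\Re\alpha>0,\end{cases}
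\end{equation}
where ${}^*$ denotes the adjoint of a mode of $W$.

\section{A residue identity for twisted intertwining operators}\label{sec:residue}

Let $W_1,W_2,W_3$ be discretely graded modules twisted by $g_1,g_2,g_1g_2$. Let $\Y:W_1\otimes W_2\to W_3\{x\}[\log x]$ be a twisted intertwining operator, in the sense of either \cite[Definition 4.1]{H18} or \cite[Definition 2.8]{DH}. Write $\Y(w_1)$ for the value of $\Y(w_1,x)$ at $\log x=\pi\iu$. We use only the following properties.
\begin{enumerate}
\item[(i)] $\frac{d}{dx}\Y(w_1,x)=\Y(L(-1)w_1,x)$.
\item[(ii)] $[L(0),\Y(w_1,x)]=\Y((L(0)+xL(-1))w_1,x)$.
\item[(iii)] The three series
\[
\langle w_3',Y(u,\zeta)\Y(w_1)w_2\rangle,\quad
\langle w_3',\Y(w_1)Y(u,\zeta)w_2\rangle,\quad
\langle w_3',\Y(Y(u,\zeta+1)w_1)w_2\rangle
\]
converge absolutely for $|\zeta|>1$, $0<|\zeta|<1$ and $0<|\zeta+1|<1$, respectively. For $\zeta$ in the upper half-plane $\mathbb H$, with arguments taken in $(0,\pi)$, their sums are restrictions of one holomorphic function $f(u;\zeta)$ on $\mathbb H$. This function continues along every path in $\C\setminus\{-1,0\}$.
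\end{enumerate}
Property (ii) follows from the duality axiom for the conformal vector. Property (iii) is the duality axiom at $z_2=-1$, where its conditions on arguments hold automatically for $z_1\in\mathbb H$. From (i) and (ii),
\begin{equation}\label{eq:conj}
\Y(w_1,x)=y^{L(0)}\Y(y^{-L(0)}w_1)y^{-L(0)},\qquad \log y=\log x-\pi\iu .
\end{equation}

Let $G$ be the group generated by the automorphisms under consideration. All local systems will have fiber $V$ and structure group $G$, so they are graded with pieces of finite rank. For $g\in G$, let $\cV_g$ be the local system on $\C^\times$ whose holomorphic sections are the $V$-valued functions $s$ of $\log t$ with $s(\log t+2\pi\iu)=g\,s(\log t)$. Equivalently, $t^{-\cL_g}s$ is single-valued.

\begin{definition}
Let $z\in M^N$, and put $z_0=\infty$ and $z_{N+1}=0$. Use the coordinates $t_0=\zeta$ at $z_0$ and $t_i=\zeta-z_i$ at $z_i$ for $i\geq 1$. A \emph{marked local system of type} $(g_0;g_1,\dots,g_{N+1})$ is a local system $\cV$ on $\C\setminus\{z_1,\dots,z_{N+1}\}$ together with an isomorphism, called a \emph{marking}, from $\cV$ to the pullback of $\cV_{g_i}$ by $t_i$ near each $z_i$.

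A \emph{section of weight $n$} is a holomorphic section $s$ of the weight $n$ piece of $\cV$ whose expansions
\[
s=\sum_{k\in\Z}t_i^{\cL_{g_i}+n-1+k}s_{i,k},\qquad s_{i,k}\in V_{(n)},
\]
satisfy $s_{0,k}=0$ for $k\gg0$, and $s_{i,k}=0$ for $i\ge1$ and $k\ll0$.
\end{definition}

Let $W_i$ be a discretely graded $g_i$-twisted module for $i\ge1$, and let $W_0$ be the contragredient of a discretely graded $g_0$-twisted module. For $w=w_0\otimes\dots\otimes w_{N+1}$, define the finite sum
\begin{equation}\label{eq:action}
s\cdot w=-\sum_k s_{0,k}(k)^*w_0\otimes\dots\otimes w_{N+1}
+\sum_{i=1}^{N+1}\sum_k w_0\otimes\dots\otimes s_{i,k}(k)w_i\otimes\dots\otimes w_{N+1}.
\end{equation}
A \emph{block} for $\cV$ is a linear functional that annihilates every $s\cdot w$.

Take $N=1$ and $z_1=-1$. Consider the local system whose sections are the functions on $\mathbb H$ that continue to $g_1s$ around $-1$ and to $g_2s$ around $0$. A large counterclockwise circle is the first of these loops followed by the second, and it takes $s$ to $g_1g_2s$. Taking all three markings to be the identity on $\mathbb H$, we obtain a marked local system $\cP(g_1,g_2)$ of type $(g_1g_2;g_1,g_2)$.

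\begin{proposition}\label{prop:residue}
The functional $w_3'\otimes w_1\otimes w_2\mapsto\langle w_3',\Y(w_1)w_2\rangle$ is a block for $\cP(g_1,g_2)$.
\end{proposition}

\begin{proof}
Let $s$ be a section of weight $n$. The function $f(s(\zeta);\zeta)$ on $\mathbb H$ continues along every path in $\C\setminus\{-1,0\}$. By \eqref{eq:modes}, it is given by a Laurent series on each of the three regions in (iii). It therefore has trivial monodromy around $-1$ and $0$, and is single-valued. The coefficient of $t^{-1}$ in $Y(t^{\cL_g+n-1+k}u,t)$ is $u(k)$. So the assertion is the residue theorem for this function.
\end{proof}

\section{Cofiniteness conditions}\label{sec:cofinite}

\begin{definition}\label{def:cofinite}
For a twisted module $W$ and $d,m\in\Z_{>0}$, put
\begin{align*}
C_1(W)&=\Span\{u(-n)w: u\in V_{(n)},\ n>0,\ w\in W\},\\
D_{d,m}(W)&=\Span\{u(k)w: u\in V_{(n)},\ n\le d,\ k\le-m,\ w\in W\}.
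\end{align*}
As in \cite{T1}, $W$ is \emph{$C_1$-cofinite} if $\dim W/C_1(W)<\infty$. We call $W$ \emph{lisse} if there is a $d$ such that $\dim W/D_{d,m}(W)<\infty$ for all $m$.
\end{definition}

The next proposition supplies lisse modules. It is a variant of the cofiniteness theorem of \cite{T2}, and the proof adapts the untwisted argument of \cite{Ar}.

\begin{proposition}\label{prop:lisse}
If $V$ is $C_2$-cofinite and of CFT type, then every finitely generated twisted module $W$ is lisse and discretely graded.
\end{proposition}

\begin{proof}
Let $W^0$ be a finite-dimensional graded generating subspace. Let $F_p$ be the span of the vectors $u^1(k_1)\cdots u^r(k_r)w$ with $w\in W^0$ and $\sum\wt u^i\le p$. For $u\in V_{(n)}$, the series $Y(u,x)$ induces a series $\overline Y(u,x)$ of operators of degree $n$ on $\gr W=\coprod F_p/F_{p-1}$, with modes $\overline u(k)$.

By the Jacobi identity \cite[Section 2]{T1}, the commutator of $Y(u,x_1)$ and $Y(v,x_2)$ involves only modes of vectors of weight less than $\wt u+\wt v$. So does the difference between $Y(u_{-1}v,x)$ and the normally ordered product of $Y(u,x)$ and $Y(v,x)$. Hence the $\overline u(k)$ generate a commutative algebra $B$, and $\overline Y(u_{-1}v,x)=\overline Y(u,x)\overline Y(v,x)$. Since $\gr W=BW^0$, we have $\overline u(k)=0$ for $k\gg0$. The $L(-1)$-derivative property gives $\overline Y(L(-1)u,x)=0$, so $\overline Y$ vanishes on $C_2(V)$.

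Choose $d$ with $V_{(n)}\subseteq C_2(V)$ for $n>d$. Then $B$ is generated by the $\overline u(k)$, with $u$ running through bases of the spaces $V^{[\alpha]}_{(n)}$ for $1\le n\le d$. For these $u$,
\[
\overline Y(u,x)^{d+1}=\overline Y((u_{-1})^{d+1}\mathbf 1,x)=0 .
\]
Taking the terms free of $\log x$ shows that $\sum_k\overline u(k)x^{-k}\in B((x))$ is nilpotent. It therefore vanishes modulo every prime ideal of $B$, so each $\overline u(k)$ is nilpotent. Consequently, only finitely many non-zero monomials in the generators have no factor with $k\le-m$, and only finitely many have weight with real part below a given bound. Lifts of the non-zero monomials, with their factors in any chosen order, span $W$ when applied to $W^0$. Both assertions follow.
\end{proof}

We now fix the setting for the rest of the paper. Let $g_1,\dots,g_{N+1}$ be any automorphisms of $V$, and put $h_j=g_{j+1}\cdots g_{N+1}$ for $0\le j\le N$. Let $W_j$ be $g_j$-twisted and $\tW_j$ be $h_j$-twisted, and let
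\[
\Y_j:W_j\otimes\tW_j\to\tW_{j-1}\{x\}[\log x],\qquad 1\le j\le N,
\]
be twisted intertwining operators. Put $W_0=\tW_0'$, $W_{N+1}=\tW_N$ and $\bW=W_0\otimes\dots\otimes W_{N+1}$. We write $L(k)_i$ for $L(k)$ acting on the factor $W_i$. We assume that all modules are discretely graded and that one of the following holds.
\begin{itemize}
\item[(A)] $g_1=\dots=g_N=1$, and $W_0,\dots,W_{N+1}$ are $C_1$-cofinite. In this case we write $g=g_{N+1}$.
\item[(B)] $W_0,\dots,W_{N+1}$ are lisse.
\end{itemize}
In case (B), fix one $d$ that works for $W_0,\dots,W_{N+1}$. In case (A), put $d=\infty$. \emph{From now on, sections have weight $n\le d$}, and blocks are defined using only these sections.

\begin{definition}
Let $R$ be a commutative $\C$-algebra. A submodule $J\subseteq R\otimes\bW$ is \emph{reducing} if for each $n\le d$ there is an integer $p_n\ge0$, equal to $\max(n-1,0)$ in case (A), such that
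\begin{equation}\label{eq:reducing}
Xw\in J+R\otimes\bW_{\le\sigma(w)+p_n}
\end{equation}
for all homogeneous $w\in\bW$ and all operators $X$ of the following two kinds, where $u\in V_{(n)}$:
\[
u(k)^*\text{ on }W_0,\text{ with }k\ge0;\qquad u(k)\text{ on }W_i,\text{ with }i\ge1\text{ and }k<-p_n.
\]
\end{definition}

\begin{lemma}\label{lem:reduce}
If $J$ is reducing, then $R\otimes\bW=J+R\otimes\bW_{\le M}$ for some $M$.
\end{lemma}

\begin{proof}
Consider the operators $X$ above that have $u\in V_{(n)}^{[\alpha]}$ and raise $\sigma$ by more than $p_n$. We claim that their images span a graded subspace of finite codimension in each $W_i$.

In case (A), the operator $u(-n)$ raises $\sigma$ by $n-\Re\alpha>n-1$. So the span contains $C_1(W_i)$ for $i\ge1$. It also contains $C_1(W_0)$ by \eqref{eq:dual}, since $n-\epsilon\ge0$ and $p_{n'}\le p_n$ for $n'\le n$. In case (B), let $p$ be the largest $p_n$ with $n\le d$ and $V_{(n)}\ne0$. The span contains $D_{d,p+2}(W_i)$, where we again use \eqref{eq:dual} for $i=0$. This proves the claim.

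Hence there is an $M$ such that every homogeneous vector of $\bW$ with $\sigma>M$ is a sum of vectors $Xw$ of the same weight with $\sigma(Xw)>\sigma(w)+p_n$. Apply \eqref{eq:reducing} and induct on $\sigma$, which is possible because $\bW$ is discretely graded.
\end{proof}

\section{Differential equations for products of twisted intertwining operators}\label{sec:DE}

For $N=1$ the series \eqref{eq:product} is a finite sum, so we assume $N\ge2$. Let $q=(q_1,\dots,q_{N-1})$ be formal variables. The \emph{order} of a monomial $q^\mu(\log q)^\beta$, with $\mu\in\C^{N-1}$ and $\beta\in\Z_{\ge0}^{N-1}$, is $\Re\sum_j\mu_j$. Its \emph{degree} is $|\beta|=\sum_j\beta_j$. For a vector space $X$, let $\cF(X)$ be the space of series
\[
f=\sum_{\mu,\beta}f_{\mu,\beta}\,q^\mu(\log q)^\beta,\qquad f_{\mu,\beta}\in X,
\]
that have finitely many terms of order at most $r$ for every $r$. Let $f^{[r]}$ be the sum of the terms of order $r$. The space $\cF=\cF(\C)$ is a commutative ring, with the derivation $E=\sum_jq_j\frac{\partial}{\partial q_j}$.

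Let $K$ be a compact subset of $\{\lambda\in\C^{N-1}:\Re\lambda_j<0\text{ for all }j\}$, and let $T\ge\max_{j,\,\lambda\in K}|\lambda_j|$. When $X$ is normed, put
\begin{equation}\label{eq:norm}
\|f\|=\sum_{\mu,\beta}|f_{\mu,\beta}|\,T^{|\beta|}\max_{\lambda\in K}|e^{\mu\cdot\lambda}|.
\end{equation}
This norm is submultiplicative. A series of finite norm converges absolutely and uniformly for $\log q=\lambda\in K$, and we write $f(\lambda)$ for its sum.

Since the $\tW_j$ are discretely graded, we can define $\Psi:\bW\to\cF$ by
\[
\Psi(w)=\langle w_0,\Y_1(w_1)q_1^{L(0)}\Y_2(w_2)\cdots q_{N-1}^{L(0)}\Y_N(w_N)w_{N+1}\rangle .
\]
It extends termwise to $\cF(\bW)$. Put $\log y_j=\log z_j-\pi\iu$ and
\[
\Lambda_z=y_1^{L(0)}\otimes y_1^{-L(0)}\otimes y_2^{-L(0)}\otimes\dots\otimes y_N^{-L(0)}\otimes y_N^{-L(0)}.
\]
By \eqref{eq:conj}, the series \eqref{eq:product} is $\Psi(\Lambda_zw)$ with $\log q_j=\log z_{j+1}-\log z_j$. The operator $q_j\frac{\partial}{\partial q_j}$ inserts $L(0)$ to the right of $\Y_j(w_j)$. Moving it further to the right by property (ii) gives
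\begin{equation}\label{eq:euler}
E\Psi(w)=\Psi(\widehat Lw),\qquad
\widehat L=\sum_{j=2}^N(j-1)\big(L(0)_j-L(-1)_j\big)+(N-1)L(0)_{N+1}.
\end{equation}

Put $\cP_j=\cP(g_j,h_j)$ and $\cL_j=\cL_{h_j}$. Fix $n\le d$, and let $S_j$ be the space of sections of $\cP_j$ of weight $n$. For $s\in S_j$, write $a_k(s)$, $b_k(s)$ and $c_k(s)$ for its coefficients at $0$, $\infty$ and $-1$, respectively. A \emph{sewn section} is a tuple $s=(s_1,\dots,s_N)$ with $s_j\in\cF(S_j)$ and
\begin{equation}\label{eq:glue}
b_k(s_{j+1})=q_j^{\cL_j+k}a_k(s_j)\qquad(k\in\Z,\ 1\le j<N).
\end{equation}
For any tuple $s$, sewn or not, define $s\cdot w$ by \eqref{eq:action}, using the coefficients $b_k(s_1)$ on $W_0$, $c_k(s_j)$ on $W_j$ for $1\le j\le N$, and $a_k(s_N)$ on $W_{N+1}$.

\begin{lemma}\label{lem:ward}
If $s$ is a sewn section, then $\Psi(s\cdot w)=0$.
\end{lemma}

\begin{proof}
Let $\mathcal A_{j,k}$ be obtained from $\Psi(w)$ by inserting $a_k(s_j)(k)$ immediately to the right of $\Y_j(w_j)$. Let $\mathcal B_{j,k}$ be obtained by inserting $b_k(s_j)(k)$ immediately to its left. The terms of order at most $r$ involve finitely many coefficients of $s_j$ and finitely many weights in each $q_i^{L(0)}$. Since these coefficients have truncated expansions and the modules are lower bounded, only finitely many $k$ contribute to such terms. So the sums over $k$ exist in $\cF$.

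By Proposition~\ref{prop:residue}, applied to each coefficient of $s_j$, the contribution of $W_j$ to $\Psi(s\cdot w)$ is $\sum_k(\mathcal B_{j,k}-\mathcal A_{j,k})$. By \eqref{eq:scale} and \eqref{eq:glue}, $\mathcal A_{j,k}=\mathcal B_{j+1,k}$ for $j<N$. The sum over $j$ is therefore $\sum_k(\mathcal B_{1,k}-\mathcal A_{N,k})$, which cancels the contributions of $W_0$ and $W_{N+1}$.
\end{proof}

We next construct enough sewn sections. The construction uses neither the $\Y_j$ nor the relations $h_{j-1}=g_jh_j$. It applies to any marked local systems $\cP_j$ on $\C\setminus\{-1,0\}$ of types $(h_{j-1};g_j,h_j)$, provided that in case (A) each is the restriction of $\cV_g$ with the identity markings at $0$ and $\infty$. This generality will be used in Section~\ref{sec:sing}.

Define the \emph{incoming} and \emph{outgoing} coefficients of $s\in S_j$ by
\[
\inc_k(s)=\begin{cases}a_k(s)&\text{if }k<0,\\ b_k(s)&\text{if }k\ge0,\end{cases}\qquad
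\out_k(s)=\begin{cases}b_k(s)&\text{if }k<0,\\ a_k(s)&\text{if }k\ge0.\end{cases}
\]

\begin{lemma}\label{lem:pants}
Let $0<\rho<1$ and $\varepsilon>0$. There are an integer $p\ge0$ and linear maps $\theta_{j,k}$ $(k\in\Z)$ and $\chi_{j,k}$ $(k<-p)$ from $V_{(n)}$ to $S_j$ with the following properties.
\begin{enumerate}
\item[(1)] $\inc_l(\theta_{j,k}u)=\delta_{kl}u$ for all $l$, and $c_l(\theta_{j,k}u)=0$ for $l<-p$.
\item[(2)] $\inc_l(\chi_{j,k}u)=0$ for all $l$, and $c_l(\chi_{j,k}u)=\delta_{kl}u$ for $l<-p$.
\item[(3)] The sections $\rho^{|k|}\theta_{j,k}u$, with $k\in\Z$ and $|u|\le1$, are uniformly bounded on compact subsets of $\{\rho<|\zeta|<\rho^{-1},\ \zeta\ne-1\}$.
\item[(4)] In case (A), $p=\max(n-1,0)$, $\out_l(\theta_{j,k}u)=\delta_{kl}u$, and the maps do not depend on $\rho$ or $\varepsilon$. In case (B), $\out_0$ vanishes on all $\theta_{j,k}u$ and $\chi_{j,k}u$, and
\begin{equation}\label{eq:small}
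\sum_l\rho^{|l|}\,|\out_l(\theta_{j,k}u)|\le\varepsilon\rho^{-|k|}|u|.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
In case (A), take
\begin{equation}\label{eq:explicit}
\theta_{j,k}u=\zeta^{\cL_g+n-1+k}u,\qquad \chi_{j,k}u=\zeta^{\cL_g+n-1}v(\zeta).
\end{equation}
Here $v$ is the principal part at $-1$ of $\zeta^{-\cL_g-n+1}$ times the local section that is $(\zeta+1)^{n-1+k}u$ in the marking. The function $v$ is holomorphic at $0$ and vanishes at $\infty$. A section that is holomorphic at $-1$ has $c_l=0$ for $l<1-n$, and $-p\le1-n$. Properties (1)--(4) follow.

In case (B), fix $j$. Extend the weight $n$ piece of $\cP_j$ to a holomorphic vector bundle on the sphere, using the frames $\zeta^{\cL_j+n}$ at $0$, $\zeta^{\cL_{j-1}+n-2}$ at $\infty$, and $(\zeta+1)^{\cL_{g_j}+n-1}$ at $-1$. By the Birkhoff--Grothendieck theorem, this bundle is a direct sum of line bundles. So it has a holomorphic frame $\Phi$ away from $-1$ that is meromorphic at $-1$. In the three markings, $\Phi$ has the forms
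\[
\zeta^{\cL_j+n}\Phi_0(\zeta),\qquad \zeta^{\cL_{j-1}+n-2}\Phi_\infty(\zeta),\qquad (\zeta+1)^{\cL_{g_j}+n-1}\Phi_{-1}(\zeta).
\]
Here $\Phi_0$ and $\Phi_\infty$ are holomorphic and invertible on $|\zeta|<1$ and $1<|\zeta|\le\infty$, respectively, and $\Phi_{-1}^{\pm1}$ are meromorphic at $-1$. If $v$ is a rational $V_{(n)}$-valued function with poles in $\{-1,0,\infty\}$, then $\Phi v\in S_j$. If its only pole is $-1$, then $\out_0$ and all incoming coefficients of $\Phi v$ vanish.

Let $\chi_{j,k}u=\Phi v$, where $v$ is the principal part of $\Phi_{-1}^{-1}(\zeta+1)^ku$ at $-1$. Then (2) holds whenever $p$ is at least the order of the pole of $\Phi_{-1}$.

For $k<0$, let $v_k$ be the principal part at $0$ of $f_k=\Phi_0^{-1}\zeta^{k-1}u$. For $k\ge0$, let $v_k$ be the polynomial part at $\infty$ of $f_k=\Phi_\infty^{-1}\zeta^{k+1}u$. Then $\Phi v_k$ satisfies (1) for the same $p$, and $\out_0(\Phi v_k)=0$.

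To estimate $\Phi v_k$, choose $\rho<\rho_1<\rho_2<1$. Below, $C$ denotes constants independent of $k$ and $u$. For $k<0$, Cauchy's estimate bounds the coefficient of $\zeta^l$ in $f_k$ by $C\rho_2^{k-l}|u|$, and this coefficient vanishes for $l<k-1$. Summing geometric series gives
\begin{gather*}
|f_k-v_k|\le C\rho_2^{-|k|}|u|\ \text{ on }|\zeta|\le\rho_1,\\
|v_k|\le C\rho_2^{-|k|}|u|\ \text{ on }|\zeta|\ge1,\qquad |v_k|\le C\rho^{-|k|}|u|\ \text{ on }|\zeta|\ge\rho .
\end{gather*}
For $k\ge0$, the same bounds hold with $|\zeta|$ replaced by $|\zeta|^{-1}$. The third bound gives (3). The first two show that the outgoing parts
\[
o_+=\sum_{l\ge1}a_l(\Phi v_k)\zeta^l,\qquad o_-=\sum_{l<0}b_l(\Phi v_k)\zeta^l
\]
are bounded by $C\rho_2^{-|k|}|u|$ on the disks $|\zeta|\le\rho_1$ and $|\zeta|\ge\rho_1^{-1}$, respectively. Hence $\sum_l\rho^{|l|}|\out_l(\Phi v_k)|\le C\rho_2^{-|k|}|u|$. Since $\rho<\rho_2$, the choice $\theta_{j,k}u=\Phi v_k$ satisfies \eqref{eq:small} for all but finitely many $k$.

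Consider one of the remaining $k$, and let $u$ run through a basis of $V_{(n)}$. The complement of the two disks is connected and contains $-1$. By Runge's theorem, there is a polynomial $v$ in $(\zeta+1)^{-1}$ that approximates $-\zeta^{-1}\Phi_0^{-1}o_+$ on the first disk and $-\zeta\Phi_\infty^{-1}o_-$ on the second, as closely as we wish. Put $\theta_{j,k}u=\Phi(v_k+v)$. The correction changes neither $\out_0$ nor the incoming coefficients, and it makes the outgoing parts small enough for \eqref{eq:small}. There are finitely many corrections, so (3) still holds, and (1) and (2) hold for all $j$ once $p$ is large enough.
\end{proof}

We now specify the ring of coefficients. For $V_{(n)}\neq 0$, let $\delta_n\in(0,1]$ be the least value of $1-\Re\alpha$ over the eigenvalues $\alpha$ of the $\cL_j$ on $V_{(n)}$.
\begin{itemize}
\item In case (A), $R$ is the ring of series in $\cF$ that have no terms of negative order, have bounded degree, and have finite norm for every $(K,T)$.
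\item In case (B), put $C_0=\max_{n\le d}\delta_n^{-1}\dim V_{(n)}$ and fix any $(K,T)$ with $T>C_0$. Then $R$ is the ring of series $f\in\cF$ of finite norm that have no terms of negative order and satisfy $f^{[0]}\in\C$ and $\deg f^{[r]}\le C_0r$ for all $r\geq 0$.
\end{itemize}
It is important that $C_0$ does not depend on $(K,T)$.

We also need the local system obtained by sewing at an actual point. Suppose that $|z_1|>\dots>|z_N|>0$, choose logarithms, and put $\lambda_j=\log z_{j+1}-\log z_j$. Pull $\cP_j$ back by $\zeta\mapsto\zeta/y_j$ to the region $|z_{j+1}|<|\zeta|<|z_{j-1}|$. The rule $\log(t/y_j)=\log t-\log y_j$ identifies the pullback of any $\cV_h$ with $\cV_h$. So two consecutive pullbacks are both identified with $\cV_{h_j}$ on $|z_{j+1}|<|\zeta|<|z_j|$, and the pullbacks glue to a marked local system $\cV_z$ of type $(h_0;g_1,\dots,g_{N+1})$.

A section $s$ of $\cV_z$ of weight $n$ has \emph{pieces} $s_j(\zeta)=y_j^{1-n}s(y_j\zeta)$. The piece $s_j$ is defined on $|q_j|<|\zeta|<|q_{j-1}|^{-1}$, $\zeta\neq-1$, where $q_j=e^{\lambda_j}$ and $q_0=q_N=0$. The condition that consecutive pieces agree is \eqref{eq:glue} at $\log q=\lambda$. By \eqref{eq:scale},
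\begin{equation}\label{eq:pieces}
\Lambda_z(s\cdot w)=(s_1,\dots,s_N)\cdot\Lambda_zw .
\end{equation}

Let $I=\{(j,k):j<N,\ k<0\}\cup\{(j,k):j>1,\ k\ge0\}$. A \emph{seed} is a tuple $s^0\in S_1\times\dots\times S_N$ with $\inc_k(s^0_j)=0$ for all $(j,k)\in I$.

\begin{proposition}\label{prop:sew}
Fix $(K,T)$ and $n\le d$. There is an integer $p\ge0$, equal to $\max(n-1,0)$ in case (A), such that each seed $s^0$ determines a sewn section $s$ with the following properties.
\begin{enumerate}
\item[(1)] For homogeneous $w$, we have $s\cdot w-s^0\cdot w\in\cF\otimes\bW_{\le\sigma(w)+p}$, with coefficients of finite norm. The coefficients lie in $R$ in case (A), and also in case (B) if $\out_0(s_j^0)=0$ for all $j$.
\item[(2)] If $\lambda\in K$, then $s_1(\lambda),\dots,s_N(\lambda)$ are the pieces of a section of $\cV_z$. Every section of $\cV_z$ of weight $n$ arises from a seed in this way.
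\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\rho<1$ with $|e^{\lambda_j}|\le\rho^2$ on $K$. Let $\kappa$ be the largest norm of the finite sums $q_j^{\pm\cL_j}$, regarded as operators on $V_{(n)}$. Apply Lemma~\ref{lem:pants} with $\varepsilon=1/(2\kappa)$. We look for $s$ in the form
\begin{equation}\label{eq:ansatz}
s_j=s_j^0+\sum_{k:\,(j,k)\in I}\theta_{j,k}m_{j,k},\qquad m_{j,k}\in\cF(V_{(n)}).
\end{equation}
Define operators $O$ and $Q$ by $(Om)_{j,l}=\sum_k\out_l(\theta_{j,k}m_{j,k})$ and
\[
(Qo)_{j+1,k}=q_j^{\cL_j+k}o_{j,k}\quad(k\ge0),\qquad (Qo)_{j,k}=q_j^{-\cL_j-k}o_{j+1,k}\quad(k<0).
\]
Then \eqref{eq:glue} is equivalent to
\begin{equation}\label{eq:fixed}
m=Q\out(s^0)+QOm ,
\end{equation}
and we take $m=\sum_{i\ge0}(QO)^iQ\out(s^0)$.

We first check that this is a well-defined formal series. An entry of $Q$ with index $k$ has terms of order at least $\delta_n|k|$ and degree at most $\dim V_{(n)}$. In case (A), $O$ preserves $k$, and $Q$ moves $j$ in a direction determined by $k$, so $(QO)^N=0$. In case (B), $O$ has no output with $l=0$, so the $i$-th summand has order at least $i\delta_n$. In both cases, finitely many products of entries contribute below any given order. Hence $s_j\in\cF(S_j)$, and \eqref{eq:fixed} holds.

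For the norms, put $\|m\|_{\inc}=\sum\rho^{-|k|}\|m_{j,k}\|$ and $\|o\|_{\out}=\sum\rho^{|k|}\|o_{j,k}\|$. We have $\|\out(s^0)\|_{\out}<\infty$, because the outgoing parts of $s^0_j$ converge for $|\zeta|<1$ and $|\zeta|>1$. Since $\|q_j^{\pm\cL_j+|k|}\|\le\kappa\rho^{2|k|}$, we have $\|Qo\|_{\inc}\le\kappa\|o\|_{\out}$. Moreover, $\|Om\|_{\out}$ is at most $\|m\|_{\inc}$ in case (A) and at most $\varepsilon\|m\|_{\inc}$ in case (B). Thus $QO$ is bounded and nilpotent in case (A), and has norm at most $1/2$ in case (B). Therefore $\|m\|_{\inc}<\infty$.

The sum in \eqref{eq:ansatz} acts on $W_0$ and $W_{N+1}$ only through outgoing coefficients, which do not raise $\sigma$. It acts on the other $W_j$ through the $c_l$ with $l\ge-p$, which raise $\sigma$ by at most $p$. All these coefficients have finite norm: for the outgoing ones this is the bound on $O$, and for the $c_l$ it follows from Lemma~\ref{lem:pants}(3) and Cauchy's estimate at $-1$. In case (A), $m$ has degree at most $N\dim V_{(n)}$ and does not depend on $(K,T)$. In case (B) with $\out_0(s_j^0)=0$, the terms of the $i$-th summand of $m$ have order at least $(i+1)\delta_n$ and degree at most $(i+1)\dim V_{(n)}$. This proves (1).

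Now let $\lambda\in K$. By Lemma~\ref{lem:pants}(3), the series \eqref{eq:ansatz} at $\lambda$ converges locally uniformly on $\rho<|\zeta|<\rho^{-1}$, $\zeta\ne-1$, and its expansion at $-1$ is truncated. For $j<N$, the Laurent series $\sum_ka_k(s_j(\lambda))\zeta^k$ converges on $\rho<|\zeta|<1$. By \eqref{eq:glue}, it also converges on $|q_j|<|\zeta|<|q_j|/\rho$, hence on all of $|q_j|<|\zeta|<1$. The expansions of $s_1(\lambda)$ at $\infty$ and of $s_N(\lambda)$ at $0$ have finitely many incoming coefficients. So the $s_j(\lambda)$ extend to the pieces of a section of $\cV_z$.

Conversely, let $s'_j$ be the pieces of a section of $\cV_z$, and put $m'_{j,k}=\inc_k(s_j')$ for $(j,k)\in I$. Since $|q_j|<\rho<1$, we have $\sum\rho^{-|k|}|m'_{j,k}|<\infty$. So $s^0_j=s_j'-\sum_k\theta_{j,k}m'_{j,k}$ is defined on $\rho<|\zeta|<\rho^{-1}$, $\zeta\ne-1$. It has a truncated expansion at $-1$ and finitely many non-zero incoming coefficients, none of them indexed by $I$. It therefore extends to an element of $S_j$, and $s^0$ is a seed. Both $m'$ and $m(\lambda)$ solve \eqref{eq:fixed} at $\lambda$. Since $QO$ is nilpotent or a contraction there, they are equal.
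\end{proof}

\begin{theorem}\label{thm:DE}
There are homogeneous $e_1,\dots,e_\ell\in\bW$ and an $\ell\times\ell$ matrix $A$ over $R$ such that $\psi=(\Psi(e_a))_{a=1}^\ell$ satisfies
\begin{equation}\label{eq:DE}
E\psi=A\psi .
\end{equation}
Every $\Psi(w)$ is an $R$-linear combination of the entries of $\psi$.
\end{theorem}

\begin{proof}
Consider the seeds whose only non-zero entry is one of
\[
\theta_{1,k}u\ \ (k\ge0),\qquad \chi_{j,k}u\ \ (k<-p),\qquad \theta_{N,k}u\ \ (k<-p).
\]
Let $J\subseteq R\otimes\bW$ be generated by the elements $s\cdot w$ for the corresponding sewn sections, for all $n\le d$. By Lemma~\ref{lem:pants} and Proposition~\ref{prop:sew}(1), $s\cdot w$ is congruent modulo $R\otimes\bW_{\le\sigma(w)+p}$ to $\pm Xw$. Here $X$ is $u(k)^*$ on $W_0$, $u(k)$ on $W_j$, or $u(k)$ on $W_{N+1}$, respectively. So $J$ is reducing, and $\Psi(J)=0$ by Lemma~\ref{lem:ward}. Let $e_1,\dots,e_\ell$ be a homogeneous basis of the space $\bW_{\le M}$ of Lemma~\ref{lem:reduce}. Write $\widehat Le_a\equiv\sum_bA_{ab}e_b$ modulo $J$, and apply \eqref{eq:euler}.
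\end{proof}

\section{Convergence for general automorphisms}\label{sec:convergence}

We need three lemmas. The first two replace the theory of regular singular points.

\begin{lemma}\label{lem:degree}
Let $A$ be any $\ell\times\ell$ matrix over $R$, and let $\psi\in\cF^\ell$ satisfy $E\psi=A\psi$. There are constants $C,C'\geq 0$ such that $\deg\psi^{[r]}\le Cr+C'$ whenever $\psi^{[r]}\ne0$. In case (B), we may take $C=C_0$.
\end{lemma}

\begin{proof}
In case (B), $A^{[0]}$ is constant, and
\[
(E-A^{[0]})\psi^{[r]}=\sum_{r'>0}A^{[r']}\psi^{[r-r']}.
\]
On the coefficient of $q^\mu$, the operator $E-A^{[0]}$ acts as $\sum_j\mu_j-A^{[0]}$ plus an operator that lowers degree. For large $r$ this matrix is invertible, so $\deg\psi^{[r]}\le\max_{r'>0}(C_0r'+\deg\psi^{[r-r']})$. Choose $C'$ to cover the finitely many other $r$, and induct.

In case (A), $A^{[0]}$ may contain logarithms and imaginary powers. Let $f$ be an entry of $\psi$. The series of bounded degree form a commutative ring stable under $E$, and $f,Ef,\dots,E^\ell f$ are linear combinations of the $\ell$ entries of $\psi$ over this ring. Hence
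\[
\sum_{k=0}^\ell P_kE^kf=0
\]
for some series $P_k$, not all zero, of degree at most some $D$. After multiplying by a power of $q_1$, we may assume that the least order occurring in the $P_k$ is $0$. Let $\delta>0$ be a lower bound for the other orders that occur in them. Then
\begin{equation}\label{eq:recursion}
\sum_kP_k^{[0]}E^kf^{[r]}=-\sum_{r'\ge\delta}\sum_kP_k^{[r']}E^kf^{[r-r']}.
\end{equation}
Let $D_0=\max_k\deg P_k^{[0]}$, and let $\overline P_k$ be the part of $P_k^{[0]}$ of degree $D_0$. When $f^{[r]}\ne0$, let $\overline f_r$ be its part of highest degree. Let $E_0$ be the operator that multiplies $q^\mu(\log q)^\beta$ by $\sum_j\mu_j$. The part of degree $D_0+\deg f^{[r]}$ on the left of \eqref{eq:recursion} is $\sum_k\overline P_kE_0^k\overline f_r$.

We claim that this part vanishes for at most $\ell$ values of $r$. Suppose that it vanishes for distinct $r_0,\dots,r_\ell$. For $\eta,\lambda\in\C^{N-1}$, substitute
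\[
q^\mu(\log q)^\beta\longmapsto \eta^\beta e^{\mu\cdot\lambda}e^{\tau\sum_j\mu_j}.
\]
This is a ring homomorphism from finite sums to entire functions of $\tau$, and it turns $E_0$ into $d/d\tau$. A non-zero finite sum gives a non-zero entire function of $(\eta,\lambda)$ at $\tau=0$. So we can choose $(\eta,\lambda)$ for which some $\overline P_k$ and all the $\overline f_{r_i}$ have non-zero images. The image of $\overline f_{r_i}$ is a linear combination of exponentials $e^{c\tau}$ with $\Re c=r_i$. These images are thus $\ell+1$ linearly independent solutions of a non-zero linear differential equation of order at most $\ell$ with entire coefficients. This is impossible, and the claim follows.

For large $r$, equation \eqref{eq:recursion} now gives $\deg f^{[r]}\le D+\max_{r'\ge\delta}\deg f^{[r-r']}$. Induction gives the result with $C=D/\delta$.
\end{proof}

\begin{lemma}\label{lem:converge}
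In the situation of Lemma~\ref{lem:degree}, $\psi$ has finite norm. In case (A), this holds for every $(K,T)$.
\end{lemma}

\begin{proof}
Define the norm of a vector or matrix as the sum of the norms of its entries. In case (B), $T>C$. In case (A), we may assume this, since increasing $T$ increases the norm.

For $r>0$, we have $\|E_0\psi^{[r]}\|\ge r\|\psi^{[r]}\|$. The operator $E-E_0$ differentiates in the logarithms, so $\|(E-E_0)\psi^{[r]}\|\le T^{-1}(Cr+C')\|\psi^{[r]}\|$. Since $r-T^{-1}(Cr+C')\to\infty$, there is an $r_0$ such that for $r>r_0$,
\[
(2\|A\|+1)\|\psi^{[r]}\|\le\|E\psi^{[r]}\|\le\sum_{r'\ge0}\|A^{[r']}\|\,\|\psi^{[r-r']}\|.
\]
Let $\Sigma(r)$ be the finite sum $\sum_{r'\le r}\|\psi^{[r']}\|$. Summing these inequalities gives $\Sigma(r)\le\Sigma(r_0)+\frac12\Sigma(r)$. Hence $\|\psi\|\le2\Sigma(r_0)$.
\end{proof}

Let $\widetilde M$ be the universal cover of $M^N$. It is contractible, and the punctured planes $\C\setminus\{z_1,\dots,z_{N+1}\}$ form a fiber bundle over it \cite{FN}. Fix a base point with $|z_1|>\dots>|z_N|>0$ and chosen logarithms. The local system $\cV_z$ on that fiber extends uniquely to the total space, and so do its markings. We write $\cV_z$ for the restriction to the fiber over any $z\in\widetilde M$. By uniqueness, this agrees near the base point with the family sewn in Section~\ref{sec:DE}. A \emph{holomorphic family of sections} is one that is holomorphic in $(z,\zeta)$ and whose expansions are truncated uniformly in $z$.

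\begin{lemma}\label{lem:local}
Every point of $\widetilde M$ has a polydisk neighborhood $\Omega$ with the following properties.
\begin{enumerate}
\item[(1)] For $z\in\Omega$, every section of $\cV_z$ belongs to a holomorphic family over $\Omega$.
\item[(2)] The elements $s\cdot w$, for holomorphic families $s$, generate a reducing submodule $J_\Omega\subseteq\mathcal O(\Omega)\otimes\bW$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (A), $\cV_z$ is the restriction of $\cV_g$, and its sections are $\zeta^{\cL_g+n-1}v(\zeta)$ with $v$ rational. Partial fractions give (1). The sections \eqref{eq:explicit}, with the point $-1$ replaced by $z_j$, give (2).

In case (B), only finitely many weights $n$ occur, so we may treat them one at a time. Extend the weight $n$ piece to a holomorphic vector bundle $\cE$ on $\Omega\times\mathbb P^1$, using the frames $t_i^{\cL_{g_i}+n-1}$ at the finite punctures and $\zeta^{\cL_{h_0}+n-2}$ at $\infty$. Let $Z$ be the divisor of the finite punctures, and let $\pi$ be the projection to $\Omega$. For large $p$, we have $H^1(\mathbb P^1,\cE(pZ)_z)=0$ at the given point. By semicontinuity, this holds for all $z\in\Omega$ after shrinking $\Omega$.

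The same vanishing then holds for $\cE'=\cE(pZ+Z')$, where $Z'$ is any effective divisor supported on the $N+2$ punctures. By Grauert's theorem \cite[Chapter 10]{GR}, $\pi_*\cE'$ is locally free with fibers $H^0(\mathbb P^1,\cE'_z)$, and $R^1\pi_*\cE(pZ)=0$. Cartan's Theorem A now gives (1). By Theorem B, the surjection $\pi_*\cE'\to\pi_*(\cE'/\cE(pZ))$ remains surjective on global sections. So there is a holomorphic family in which any one of the coefficients $s_{0,k}$ $(k\ge0)$ and $s_{i,k}$ $(i\ge1,\ k<-p)$ equals a given $u$, and the others among them vanish. This gives (2).
\end{proof}

\begin{theorem}[The convergence property for arbitrary automorphisms]\label{thm:main}
Let $g_1,\dots,g_{N+1}$ be any automorphisms of $V$, and let $\Y_1,\dots,\Y_N$ be twisted intertwining operators among discretely graded modules as in Section~\ref{sec:cofinite}. Assume either that $g_1=\dots=g_N=1$ and $W_0,\dots,W_{N+1}$ are $C_1$-cofinite, or that $W_0,\dots,W_{N+1}$ are lisse. Let $w_i\in W_i$.
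\begin{enumerate}
\item[(1)] For every choice of logarithms, the multi-series
\[
\langle w_0,\Y_1(w_1,z_1)\cdots\Y_N(w_N,z_N)w_{N+1}\rangle
\]
converges absolutely and locally uniformly for $|z_1|>\dots>|z_N|>0$.
\item[(2)] Its sum continues to a multivalued analytic function on all of $M^N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(\log z_1,\dots,\log z_N)$ range over a compact subset of the given region. Let $K$ contain the corresponding points $\lambda$, and take $T\ge2\max_j|\log z_j|$, with $T>C_0$ in case (B). By Theorem~\ref{thm:DE} and Lemma~\ref{lem:converge}, every $\Psi(w)$ has finite norm. The multi-series is $\Psi(\Lambda_zw)$, and $\Lambda_zw$ is a finite sum of vectors multiplied by powers of the $z_j$ and $\log z_j$. Our choice of $T$ allows us to expand the powers of $\log q_j=\log z_{j+1}-\log z_j$ without losing absolute convergence. This proves (1).

Denote the sum by $\varphi_z(w)$. By Proposition~\ref{prop:sew}(2), the pieces of any section of $\cV_z$ are the values of a sewn section $s$. The identity $\Psi(s\cdot w)=0$ is a finite sum of products of series of finite norm, so it can be evaluated at $\lambda$. By \eqref{eq:pieces}, $\varphi_z$ is a block for $\cV_z$. Termwise differentiation gives
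\begin{equation}\label{eq:horizontal}
\frac{\partial}{\partial z_j}\varphi_z(w)=\varphi_z(L(-1)_jw),\qquad 1\le j\le N.
\end{equation}
Call a family of blocks \emph{horizontal} if each $\varphi_z(w)$ is holomorphic in $z$ and \eqref{eq:horizontal} holds.

Let $\Omega$ be as in Lemma~\ref{lem:local}, and let $\varphi$ be any horizontal family on a ball in $\Omega$. We show that it extends to a horizontal family on $\Omega$. By Lemma~\ref{lem:reduce}, there are $e_1,\dots,e_\ell$ such that each $w$ is congruent modulo $J_\Omega$ to some $\sum_af^w_ae_a$ with $f_a^w\in\mathcal O(\Omega)$. So $\psi=(\varphi(e_a))_a$ satisfies a linear system $\partial\psi/\partial z_j=A_j\psi$ with $A_j$ holomorphic on $\Omega$. Solving along line segments from the center of the ball extends $\psi$ holomorphically to the convex set $\Omega$. Hence $\varphi(w)=\sum_af_a^w\psi_a$ extends as well. By the identity theorem, the extension is linear in $w$, satisfies \eqref{eq:horizontal}, and annihilates $J_\Omega$. By Lemma~\ref{lem:local}(1), it consists of blocks.

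Any path in $\widetilde M$ can be divided into finitely many arcs, each lying in such an $\Omega$. So $\varphi$ continues along every path, and the monodromy theorem gives a horizontal family on $\widetilde M$. This proves (2).
\end{proof}

Proposition~\ref{prop:lisse} gives the following consequence.

\begin{corollary}\label{cor:C2}
Let $V$ be $C_2$-cofinite and of CFT type. The convergence property holds for any automorphisms $g_1,\dots,g_{N+1}$ whenever $W_0,\dots,W_{N+1}$ and $\tW_1,\dots,\tW_{N-1}$ are finitely generated. \qed
\end{corollary}

\begin{remark}
Such products exist for infinite nonabelian groups. Suppose also that $V\cong V'$, and let $W$ and $X$ be irreducible modules twisted by any two automorphisms. The skew-symmetry and contragredient isomorphisms of \cite{H18} turn their vertex operators into non-zero twisted intertwining operators of types $\type{X}{V}{X}$ and $\type{W}{W'}{V}$. Corollary~\ref{cor:C2} applies to the product. For the simple affine vertex operator algebra of $\mathfrak{sl}_2$ at positive integer level, with the twisted modules of \cite{H10}, the two automorphisms may generate a free subgroup of $\mathrm{SO}(3)$.
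\end{remark}

\section{Singularities when $N=2$}\label{sec:sing}

Let $N=2$, so that there is one variable $q$, and let $\varphi$ be the horizontal family on $\widetilde M$ constructed above. Let $(\xi_1,\xi_2)$ be one of the pairs
\[
(z_1,z_2),\qquad(z_2,z_1),\qquad(-z_2,z_1-z_2).
\]
A \emph{branch} on the region $|\xi_1|>|\xi_2|>0$ is given by a lift of the universal cover of this region to $\widetilde M$. For a given branch, let $h\in G$ be the monodromy of $\cV_z$ along a circle enclosing the two punctures that collide as $\xi_2\to0$. It is defined up to conjugacy.

\begin{theorem}\label{thm:sing}
Assume (A) or (B). On $|\xi_1|>|\xi_2|>0$, every branch of $\varphi_z(w)$ is a finite sum of terms
\[
\xi_1^a(\log\xi_1)^bf(\xi_2/\xi_1),\qquad a\in\C,\ b\in\Z_{\ge0},
\]
where $f\in\cF$ converges absolutely for $0<|q|<1$. If $h$ has finite order, then the singularity $(\xi_1,\xi_2)=(\infty,0)$ of the branch is regular: each $f$ is a finite sum of terms $q^{a'}(\log q)^{b'}$ multiplied by functions holomorphic on $|q|<1$.
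\end{theorem}

\begin{proof}
By properties (i) and (ii) of Section~\ref{sec:residue} and analytic continuation,
\[
\Big(\xi_1\frac{\partial}{\partial\xi_1}+\xi_2\frac{\partial}{\partial\xi_2}\Big)\varphi(w)=\varphi\big((L(0)_0-L(0)_1-L(0)_2-L(0)_3)w\big).
\]
The operator on the right is locally finite. So it suffices to treat $\log\xi_1=\pi\iu$ and $\log\xi_2=\pi\iu+\log q$.

\textbf{Case 1.} Suppose that (B) holds, or that $(\xi_1,\xi_2)$ is one of the first two pairs. For the third pair we have $z_2=1$, and we pass to the coordinate $\zeta-1$. Since $e^{L(-1)}Y(u,x)e^{-L(-1)}=Y(u,x+1)$, composing $\varphi$ with $e^{-L(1)_0}$ gives blocks in the new coordinate. After relabeling the modules, we have for each pair a family of blocks with punctures $\infty,-1,-q,0$ that satisfies \eqref{eq:horizontal} at the moving puncture.

Identify the local system with $\cV_h$ on $|q|<|\zeta|<1$, and cut along this annulus. This shows that it is sewn from two marked local systems $\cP_1$ and $\cP_2$ that do not depend on $q$. In case (A), we have $h=g$, and both are restrictions of $\cV_g$. Let $K$ be a closed disk, and form $R$ and $J$ for $\cP_1,\cP_2$ as in the proof of Theorem~\ref{thm:DE}. By Proposition~\ref{prop:sew}(2) and \eqref{eq:pieces}, the functional $\varphi_z\circ\Lambda_z^{-1}$ annihilates the value of $J$ at $\log q\in K$. It satisfies \eqref{eq:euler} by \eqref{eq:horizontal}. So on $K$, its values are $R$-linear combinations of the entries of an analytic solution of \eqref{eq:DE}.

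We may assume that $A^{[0]}$ is a constant matrix $A_0$. This is automatic in case (B). In case (A), let $R_+$ be the ideal of series of positive order. For a seed with $s_1^0=0$, the series $Q\out(s^0)$ involves only indices $k<0$, so $m$ has positive order. Thus $s\cdot w\equiv s^0\cdot w$ modulo $R_+\otimes\bW$, and $s^0$ acts only on $W_2\otimes W_3$. By the proof of Lemma~\ref{lem:reduce} for these two factors, the images of such seeds span $W_2\otimes W_3$ together with $(W_2\otimes W_3)_{\le M'}$ for large $M'$. Take the $e_a$ to be a basis of
\[
\bW^0=(W_0\otimes W_1)_{\le M'}\otimes(W_2\otimes W_3)_{\le M'},
\]
with $M'$ so large that $\bW^0\supseteq\bW_{\le M}$. Since $\widehat L$ acts only on $W_2\otimes W_3$, we obtain $\widehat Le_a\in\bW^0+J+R_+\otimes\bW=\bW^0+J+R_+\otimes\bW^0$, as required.

Now solve $EH=AH-HA_0$ with $H=1+(\text{terms of positive order})$, taking exponents in the semigroup generated by those of $A-A_0$. This can be done recursively, because $\mu-\ad A_0+d/d\log q$ is surjective on polynomials in $\log q$. The formal inverse satisfies $EH^{-1}=A_0H^{-1}-H^{-1}A$. Both equations are linear systems over $R$, so $H$ and $H^{-1}$ have finite norm by Lemma~\ref{lem:converge}. Hence $Hq^{A_0}$ is a fundamental matrix of \eqref{eq:DE} on the interior of $K$. There, $\varphi_z(w)$ is the sum of a series $f_K\in\cF$ of finite norm.

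It remains to see that one series works for all $K$. In case (A), $A$ and $H$ do not depend on $K$, so this is clear. In case (B), let $K\subseteq K'$ and $f=f_K-f_{K'}$, and use the norm for $K$ with the smaller of the two values of $T$. By Lemma~\ref{lem:degree}, $\deg f^{[r]}\le C_0r+C'$ for some $C'$. So for $\lambda\in K$ and $\tau\ge0$,
\[
|f^{[r]}(\lambda-\tau)|\le\|f^{[r]}\|\,(1+\tau/T)^{C'}\big(e^{-\tau}(1+\tau/T)^{C_0}\big)^r .
\]
Since $T>C_0$, we have $e^{-\tau}(1+\tau/T)^{C_0}\le1$. So $f$ converges locally uniformly on $K-\mathbb R_{\ge0}$, and it sums to zero there by the identity theorem. If $f\neq0$ and $r$ is its least order, the same estimate for the higher orders gives $e^{r\tau}f^{[r]}(\lambda-\tau)\to0$ as $\tau\to\infty$. This is impossible for a non-zero sum of polynomials in $\tau$ multiplied by exponentials $e^{\iu c\tau}$ with $c$ real. Thus $f_K=f_{K'}$.

If $h$ has finite order $t$, then the entries of $Q$ are polynomials in $q^{1/t}$, and we can work over $R\cap\C[[q^{1/t}]]$ throughout. The exponents of $H$ then lie in $\frac1t\Z_{\ge0}$. Its degree is bounded, because in the recursion it can increase only when $\mu$ is an eigenvalue of $\ad A_0$. So the singularity is regular.

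\textbf{Case 2.} Suppose that (A) holds, $z_2=1$ and $z_1=1-q$. Here $h=1$. The proof of Lemma~\ref{lem:reduce} needs only the sections
\[
\zeta^{\cL_g+n-1+k}u\qquad\text{and}\qquad(\zeta-z_j)^{-1}(\zeta/z_j)^{\cL_g+n-1}u\quad(j=1,2),
\]
the latter being written in the marking at $z_j$. Their coefficients are holomorphic on $|q|<1$, except for those of the latter section at the other point $z_{3-j}$. There, the coefficient of $(\zeta-z_{3-j})^i$ has a pole of order at most $i+1$ at $q=0$. It contributes a vector whose weight is $i+1$ less than that of the vector being reduced.

Thus each step of the reduction replaces a vector $w$ by vectors $w'$ with $\sigma(w')<\sigma(w)$, with coefficients that are meromorphic at $0$ and are $O(|q|^{\sigma(w')-\sigma(w)})$. It follows from \eqref{eq:horizontal} that the functions $\psi_a=\varphi(e_a)$ satisfy
\[
\frac{d\psi_a}{dq}=\sum_bB_{ab}\psi_b,\qquad B_{ab}=O\big(|q|^{\sigma(e_b)-\sigma(e_a)-1}\big),
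\]
with $B_{ab}$ single-valued and holomorphic on $0<|q|<1$. In the unknowns $q^{\sigma(e_a)}\psi_a$, the operator $q\frac{d}{dq}$ is given by a matrix that is bounded near $0$. So all solutions grow at most like a power of $|q|^{-1}$ in sectors. A fundamental matrix has the form $H(q)q^{B_0}$, with $B_0$ constant and $H$ single-valued on $0<|q|<1$. The growth bound shows that $H$ is meromorphic at $0$, so the singularity is regular.
\end{proof}

\begin{remark}
In case (A), the singularity $(z_1-z_2,z_2)=(0,\infty)$, which is the one needed for associativity, is regular for every $g$. For $g$ of finite order, this was proved in \cite{T1}. In case (B), regularity requires only that the single element $h$ have finite order, so $G$ may be infinite. When $h$ has infinite order, we do not assert that the exponents lie in finitely many cosets of $\Z$.
\end{remark}

\begin{thebibliography}{DHVW85}
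\bibitem[Ara12]{Ar} T. Arakawa, A remark on the $C_2$-cofiniteness condition on vertex algebras, \emph{Math. Z.} 270 (2012), 559--575.
\bibitem[Del70]{De} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.
\bibitem[DHVW85]{DHVW} L. Dixon, J. Harvey, C. Vafa and E. Witten, Strings on orbifolds, \emph{Nucl. Phys. B} 261 (1985), 678--686.
\bibitem[Du26]{Du} J. Du, Branched covers of Riemann sphere and some identities for twisted intertwining operators in nonabelian orbifold CFT, arXiv:2612.04320.
\bibitem[DH26]{DH} J. Du and Y.-Z. Huang, Twisted intertwining operators and tensor products of (generalized) twisted modules, \emph{SIGMA} (2026), Paper 086; arXiv:2501.15003.
\bibitem[FN62]{FN} E. Fadell and L. Neuwirth, Configuration spaces, \emph{Math. Scand.} 10 (1962), 111--118.
\bibitem[FLM88]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, \emph{Vertex Operator Algebras and the Monster}, Academic Press, 1988.
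\bibitem[GL16]{GL} P. Gavrylenko and O. Lisovyy, Fredholm determinant and Nekrasov sum representations of isomonodromic tau functions, arXiv:1608.00958.
\bibitem[GG17]{GG} I. Goryuchkina and R. Gontsov, On the convergence of formal Dulac series satisfying an algebraic ODE, arXiv:1712.08044.
\bibitem[GR84]{GR} H. Grauert and R. Remmert, \emph{Coherent Analytic Sheaves}, Springer, 1984.
\bibitem[Gui20]{Gui} B. Gui, Convergence of sewing conformal blocks, arXiv:2011.07450.
\bibitem[Hua05]{H05} Y.-Z. Huang, Differential equations and intertwining operators, \emph{Commun. Contemp. Math.} 7 (2005), 375--400.
\bibitem[Hua10]{H10} Y.-Z. Huang, Generalized twisted modules associated to general automorphisms of a vertex operator algebra, \emph{Comm. Math. Phys.} 298 (2010), 265--292.
\bibitem[Hua18]{H18} Y.-Z. Huang, Intertwining operators among twisted modules associated to not-necessarily-commuting automorphisms, \emph{J. Algebra} 493 (2018), 346--380.
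\bibitem[Hua21]{H21} Y.-Z. Huang, Representation theory of vertex operator algebras and orbifold conformal field theory, in \emph{Lie Groups, Number Theory, and Vertex Algebras}, Contemp. Math. 768, Amer. Math. Soc., 2021.
\bibitem[Rie26]{Ri} A. Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.
\bibitem[Tan25a]{T1} D. Tan, Differential equations for intertwining operators among untwisted and twisted modules, arXiv:2510.14860.
\bibitem[Tan25b]{T2} D. Tan, $C_n$-cofinite twisted modules for $C_2$-cofinite vertex operator algebras, arXiv:2510.26657.
\bibitem[Tan26]{T3} D. Tan, Differential equations for twisted intertwining operators in abelian orbifold conformal field theory, arXiv:2611.16391.
\bibitem[TUY89]{TUY} A. Tsuchiya, K. Ueno and Y. Yamada, Conformal field theory on universal family of stable curves with gauge symmetries, \emph{Adv. Stud. Pure Math.} 19 (1989), 459--566.
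\bibitem[Xu26]{Xu} S. Xu, $G$-crossed braided tensor categories of twisted modules, arXiv:2610.29130.
\end{thebibliography}

\end{document}
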